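\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\one}{\mathbf{1}}
\title{Degeneration of Combinatorial Calabi Flows on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The combinatorial Calabi flow is known to converge exactly when a circle packing metric with the target curvature exists. We determine its asymptotics without this hypothesis. The curvature and all inner angles always converge, and the limit curvature is the target if and only if Thurston's inequalities hold in their non-strict form. Along every divergent solution the radii are $t^{v_i+o(1)}$ for a nonzero rational vector $v$, and the Calabi energy exceeds its limit by $(2\|v\|^2+o(1))/t$. The limit need not be the infimum of the energy: there are triangulations on which the infimum is arbitrarily small, while an open set of solutions keeps energy above $4\pi^2$.
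\end{abstract}
\maketitle

\section{Introduction}
Calabi \cite{Ca} proposed to find canonical K\"ahler metrics by decreasing the $L^2$ norm of the scalar curvature. Even when no canonical metric exists, a long time solution of the Calabi flow is expected to drive this energy to its infimum. Sz\'ekelyhidi \cite{Sz} proved this for toric varieties. Related results for the weak Calabi flow are due to Xia \cite{Xia}.

On a triangulated surface, the existence of a circle packing metric with given curvature is governed by linear inequalities found by Thurston \cite{Th}. Chow and Luo \cite{CL} showed that their combinatorial Ricci flow converges exactly when these inequalities hold. Ge \cite{Ge} introduced the combinatorial Calabi flow and proved the same criterion for it, with an exponential rate. His theorem has been extended to hyperbolic background geometry \cite{GH}, to $p$-th flows \cite{LZ}, and to fractional flows with possibly obtuse weights \cite{WX}. These results describe a limit only when the target curvature is attained.

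Chow and Luo asked what the Ricci flow does when the inequalities fail. Takatsu \cite{Ta} answered this for zero target curvature, $\chi\le0$, when the inequalities hold non-strictly; see also \cite{HL}. The Ricci flow is the gradient flow of a convex function. Hence, by a general theorem of Hirai and Sakabe \cite{HS}, its curvature always tends to the point nearest to the target in the closure of the set of admissible curvatures. The Calabi energy is bounded and is not convex, so this theory does not apply to it. We know of no earlier description of the divergent solutions of the combinatorial Calabi flow.

In this paper we give such a description for every target, every initial metric and the whole range of weights in \cite{WX} (Theorem \ref{main}). We then disprove the natural guess that the flow minimizes its own energy (Theorem \ref{example}).

\subsection{Circle packing metrics}
Let $T=(V,E,F)$ be a simplicial triangulation of a closed connected surface $X$, and let $N=|V|$. Given a weight $\Phi:E\to[0,\pi)$, put $\eta_{ij}=\cos\Phi_{ij}$. We assume throughout the structure condition of \cite{Zh,Xu,WX}:
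\begin{equation}\label{structure}
\gamma_i:=\eta_{jk}+\eta_{ij}\eta_{ik}\ge0\quad\text{at each vertex $i$ of each face }\{i,j,k\}.
\end{equation}
It holds for all weights in $[0,\pi/2]$, the range considered in \cite{Ge}. A circle packing metric is a vector $r\in\R^N_{>0}$, and we write $u_i=\ln r_i$. The lengths
\[
l_{ij}=(r_i^2+r_j^2+2\eta_{ij}r_ir_j)^{1/2}
\]
make every face a Euclidean triangle (see Appendix \ref{appA}).

\subsection{Combinatorial curvature and Thurston's inequalities}
The curvature $K_i$ is $2\pi$ minus the sum of the inner angles at $i$. For $x\in\R^N$ and $I\subset V$ write $x(I)=\sum_{i\in I}x_i$. Then $K(V)=2\pi\chi(X)$. Let $F_I$ be the subcomplex spanned by $I$. Let $Lk(I)$ be the set of pairs $(e,i)$ such that $i\in I$, the edge $e$ has no end in $I$, and $e,i$ span a face. Put
\[
\kappa(I)=2\pi\chi(F_I)-\sum_{(e,i)\in Lk(I)}(\pi-\Phi(e)),
\]
\[
\Y=\{x\in\R^N: x(V)=2\pi\chi(X),\ x(I)>\kappa(I)\text{ for }\emptyset\ne I\subsetneq V\}.
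\]
It is known that $\Y$ is the set of curvatures of circle packing metrics \cite{Th,CL,WX}; this is also recovered in Appendix \ref{appB}. Its closure $\overline{\Y}$ is the polytope defined by the non-strict inequalities.

We call $I\subset V$ \emph{tight} for $x\in\overline\Y$ if $x(I)=\kappa(I)$. The sets $\emptyset$ and $V$ are always tight. Two vertices lie in the same \emph{block} of $x$ if no tight set separates them.

\section{The Combinatorial Calabi Flow}
\subsection{Definition of the flow}
Let $L=\partial K/\partial u$. This matrix is symmetric. Fix any target $\Kb\in\R^N$ with $\Kb(V)=2\pi\chi(X)$.

\begin{definition}[\cite{Ge}]
The combinatorial Calabi energy is $\C(u)=\|K-\Kb\|^2$, and the combinatorial Calabi flow is
\begin{equation}\label{flow}
\dot u=-L(K-\Kb)=-\tfrac12\nabla\C.
\end{equation}
\end{definition}
The constant curvature problem is the case $\Kb=K_{av}:=\frac{2\pi\chi(X)}{N}(1,\dots,1)$.

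\subsection{Main results}
\begin{theorem}\label{main}
Assume \eqref{structure}. For every target $\Kb$ and every initial metric, the solution of \eqref{flow} exists for all $t\ge0$, and every inner angle converges as $t\to\infty$. The limit $K_\infty$ of the curvature is the orthogonal projection of $\Kb$ to the affine hull of the smallest face of $\overline\Y$ containing $K_\infty$. Exactly one of the following holds.
\begin{description}
\item[(1)] $\Kb\in\Y$. Then $K_\infty=\Kb$, and $r(t)$ converges exponentially fast.
\item[(2)] $\Kb\in\overline\Y\setminus\Y$. Then $K_\infty=\Kb$.
\item[(3)] $\Kb\notin\overline\Y$. Then $K_\infty\in\overline\Y\setminus\Y$, so $K_\infty\ne\Kb$.
\end{description}
In cases (2) and (3) there is a nonzero $v\in\mathbb{Q}^N$, belonging to a finite set that depends only on $N$, such that
\begin{equation}\label{asymp}
\lim_{t\to\infty}t\,\dot u(t)=v,\qquad
\C(u(t))=\|K_\infty-\Kb\|^2+\frac{2\|v\|^2+o(1)}{t}.
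\end{equation}
In particular $r_i(t)=t^{v_i+o(1)}$. Moreover $\|K(t)-K_\infty\|=O(t^{-1/2})$, and $r_i/r_j$ has a finite positive limit whenever $i$ and $j$ lie in the same block of $K_\infty$.
\end{theorem}

Case (1) is the theorem of Ge \cite{Ge}, extended to \eqref{structure} by Wu and Xu \cite{WX}. The rest is new. In case (2), \eqref{asymp} gives $\|K-\Kb\|\sim\sqrt2\,\|v\|\,t^{-1/2}$, so the exponent $1/2$ is sharp.

In case (3) one would like $K_\infty$ to be the point of $\overline\Y$ nearest to $\Kb$, as it is for the Ricci flow. This is false, even approximately, and already for tangent circles and constant target.

\begin{theorem}\label{example}
For every $\varepsilon>0$, the closed orientable surface of genus $6$ has a triangulation with the following properties, for $\Phi\equiv0$ and $\Kb=K_{av}$.
\begin{description}
\item[(1)] $\inf\C<\varepsilon$, and $\C(u(t))\to\inf\C$ for a nonempty open set of initial metrics.
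\item[(2)] For another nonempty open set of initial metrics, the cone angle at one vertex tends to $0$, and $\C(u(t))>4\pi^2$ for all $t$.
\end{description}
\end{theorem}

Thus the limit in case (3) can depend on the initial metric. Theorem \ref{main} leaves finitely many candidates for it; we do not classify which of them occur.

The proof of Theorem \ref{main} rests on a comparison between the total curvature of a set of vertices and the Laplacian weight of its boundary (Section \ref{sec3}). This yields convergence and the rate $1/t$ (Section \ref{sec4}). The vector $v$ is found in Section \ref{sec5}, using almost monotone quantities in logarithmic time. The idea of such control functions comes from the proof of Thom's gradient conjecture by Kurdyka, Mostowski and Parusi\'nski \cite{KMP}. The direction of unbounded gradient trajectories of definable functions is studied in \cite{DJK}, and logarithmic asymptotics for certain convex flows were obtained in \cite{HKKP}. We use no result of these three papers.

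\section{The Discrete Laplacian and Long Time Existence}\label{sec3}
We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. In this section and in the appendices, constants depend only on $(T,\Phi)$ unless otherwise stated. The coordinate vectors of $\R^N$ are denoted by $e_i$.

\subsection{Estimates in one triangle}
In a face $\{i,j,k\}$ with angles $\theta_i,\theta_j,\theta_k$, put $b_{ij}=\partial\theta_i/\partial u_j$. By scale invariance,
\[
g_i:=b_{ij}+b_{ik}=-\partial\theta_i/\partial u_i.
\]
Let $A$ be twice the area of the face. Then (cf.\ \cite{Xu,Zh})
\begin{equation}\label{formula}
\begin{gathered}
b_{ij}=b_{ji}=\frac{R_{ij}}{A\,l_{ij}^2},\qquad A^2=R_{ij}+R_{jk}+R_{ik},\\
R_{ij}=(1-\eta_{ij}^2)r_i^2r_j^2+r_ir_jr_k(\gamma_ir_i+\gamma_jr_j).
\end{gathered}
\end{equation}

\begin{lemma}\label{tri}
In every face the following hold.
\begin{description}
\item[(a)] Each $b_{ij}$ either vanishes identically, or is positive with $\ln b_{ij}$ Lipschitz on $\R^N$. Each $g_i$ is positive.
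\item[(b)] $\pi-\Phi_{jk}-\theta_i=\int_0^\infty g_i(u-ye_i)\,dy$ and $\theta_i=\int_0^\infty g_i(u+ye_i)\,dy$.
\item[(c)] If $u_i\le u_j\le u_k$ and $y\ge0$, then
\[
g_i(u-ye_i)\lesssim e^{-y/2}g_i(u),\quad g_k(u+ye_k)\lesssim e^{-y}g_k(u),\quad g_i+g_k\lesssim g_j.
\]
\item[(d)] $b_{ij}\lesssim e^{-|u_i-u_j|/3}$.
\end{description}
\end{lemma}
Formula \eqref{formula} and the lemma are proved in Appendix \ref{appA}.

Let $B_{ij}$ be the sum of $b_{ij}$ over the two faces containing the edge $ij$. Then
\[
(Lx)_i=\sum_{j\sim i}B_{ij}(x_i-x_j).
\]
By (a), the kernel of $L$ consists of the constants. By (d), $L$ is bounded, and so is $K$. Hence the flow exists for all time, and it preserves $u(V)$.

\subsection{Estimates across a cut}
For $I\subset V$ define two functions of $u$,
\[
B(I)=\sum_{i\in I,\ j\notin I,\ i\sim j}B_{ij},\qquad \sigma(I)=K(I)-\kappa(I).
\]

\begin{lemma}\label{cut}
Let $\emptyset\ne I\subsetneq V$.
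\begin{description}
\item[(a)] $0<B(I)\lesssim\sigma(I)$.
\item[(b)] If $u_i\le u_j+M$ for all edges $ij$ with $i\in I$, $j\notin I$, then $\sigma(I)\le C_MB(I)$.
\item[(c)] There is a finite set $\Lambda\subset\R$ with the following property. For each $u^0\in\R^N$ there is an identity, valid for all $u$,
\begin{equation}\label{rep}
K(I)(u)=\lambda+\sum_\nu\pm\int_0^\infty b^\nu(u+ye^\nu)\,dy .
\end{equation}
Here $\lambda\in\Lambda$, there are at most $4|F|$ terms, each $b^\nu$ is one of the $b_{ij}$, each $e^\nu$ is one of the $\pm e_i$, and
\[
b^\nu(u^0+ye^\nu)\lesssim e^{-y/2}B(I)(u^0).
\]
In particular $|K(I)-\lambda|\lesssim B(I)$ at $u^0$.
\end{description}
\end{lemma}
\begin{proof}
A face meeting both $I$ and $V\setminus I$ has one \emph{odd} vertex, which is alone on its side. The number $B(I)$ is the sum of $g_i$ over the odd vertices $i$ of these faces. Also $2\chi(F_I)=2|I|-\#\{\text{faces with at least two vertices in }I\}$. Therefore
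\begin{equation}\label{slack}
\sigma(I)=\sum_{\text{odd }i\in I}(\pi-\Phi_{jk}-\theta_i)+\sum_{\text{odd }i\notin I}\theta_i .
\end{equation}
Part (a) follows from Lemma \ref{tri}(a),(b). In (b), an odd vertex in $I$ becomes the smallest in its face when $u_i$ is lowered by $M$. One outside $I$ becomes the largest when $u_i$ is raised by $M$. So (b) follows from Lemma \ref{tri}(a)--(c).

For (c), each face contributes $0$, $-\pi$, $-\theta_i$ or $\theta_i-\pi$ to $K(I)-2\pi|I|$, where $i$ is its odd vertex. Order the three vertices by $u^0$. If $i$ is the smallest, use the first formula of Lemma \ref{tri}(b). If it is the largest, use the second. If it is the middle one, write $\theta_i$ as $\pi$ minus the other two angles and use both. Lemma \ref{tri}(c) gives the bound in all three cases.
\end{proof}

\begin{lemma}\label{flux}
For all $x\in\R^N$,
\[
\int_{\R}B(\{x>y\})\,dy=\sum_{ij\in E}B_{ij}|x_i-x_j|\lesssim\|Lx\|.
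\]
\end{lemma}
\begin{proof}
The equality is Fubini's theorem. If $I$ is a superlevel set of $x$, then $\langle\one_I,Lx\rangle$ is the sum of $B_{ij}|x_i-x_j|$ over the edges leaving $I$. Every edge with $x_i\neq x_j$ leaves one of the at most $N$ superlevel sets.
\end{proof}

\section{Convergence of the Curvature}\label{sec4}
Fix a solution of \eqref{flow}. In this section and the next, constants may depend on it, and estimates along the flow are asserted for large $t$. Put $w=K-\Kb$ and $\phi=\|\dot u\|=\|Lw\|$. Then
\begin{equation}\label{evol}
\dot\C=-2\phi^2,\qquad \dot w=L\dot u,\qquad \ddot u=-\dot Lw-L^2\dot u .
\end{equation}
Since $|\dot B_{ij}|\lesssim\phi B_{ij}$, Lemma \ref{flux} gives
\begin{equation}\label{Ldot}
\|\dot Lw\|\lesssim\phi^2.
\end{equation}
So $\ddot u$ is bounded. As $\int_0^\infty\phi^2dt<\infty$, we have $\phi\to0$.

\subsection{Clusters}
Consider a sequence $u^n$ with $K(u^n)\to K^0$. After passing to a subsequence, each $u^n_i-u^n_j$ converges in $[-\infty,\infty]$. Vertices for which the limit is finite form \emph{clusters} $V_1,\dots,V_m$, which we list in order of increasing radii. Put $I_\ell=V_1\cup\dots\cup V_\ell$ and $I_0=\emptyset$.

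\begin{lemma}\label{cluster}
Each $I_\ell$ is tight for $K^0$. If $B(J)(u^n)\to0$, then each $I_{\ell-1}\cup(J\cap V_\ell)$ is tight as well. In that case $\one_J$ is a linear combination of indicators of tight sets, so $J$ is a union of blocks of $K^0$.
\end{lemma}
\begin{proof}
Let $I$ be one of the sets in question. An edge leaving $I$ either joins two different clusters or, for sets of the second kind, leaves $J$. So $B(I)\to0$ by Lemma \ref{tri}(d). The hypothesis of Lemma \ref{cut}(b) holds with $M$ independent of $n$, hence $\sigma(I)\to0$. Finally, $J$ is the disjoint union of the sets $J\cap V_\ell$, and each of these is the difference of two nested tight sets.
\end{proof}

\subsection{The limit curvature}
\begin{proposition}\label{limit}
The limit $K_\infty=\lim K(t)$ exists and is the projection described in Theorem \ref{main}. If $\Kb\in\overline\Y$, then $K_\infty=\Kb$.
\end{proposition}
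\begin{proof}
Suppose $t_n\to\infty$ and $K(t_n)\to K^0$, and put $w^0=K^0-\Kb$. Let $J$ be a superlevel set of $w^0$. By Lemma \ref{flux}, $B(J)\lesssim\phi\to0$ along $t_n$. By Lemma \ref{cluster}, $w^0$ lies in the span of the indicators of the tight sets of $K^0$. This span is the normal space of the smallest face of $\overline\Y$ containing $K^0$. So $K^0$ is the projection of $\Kb$ to the affine hull of that face. There are finitely many faces, and the set of limit points of $K(t)$ is connected. Hence $K(t)$ converges.

Now let $\Kb\in\overline\Y$, so that $\bar\sigma(I):=\Kb(I)-\kappa(I)\ge0$ for all $I$. The Ricci potential $f$ of Appendix \ref{appB} has gradient $w$, so $\dot f=-\langle w,Lw\rangle\le0$. Form the clusters along a sequence $t_n\to\infty$. The gaps between consecutive clusters tend to infinity, while $f$ is bounded above. Lemma \ref{potential} therefore forces $\bar\sigma(I_\ell)=0$ for all $\ell$. Since $I_\ell$ is also tight for $K_\infty$, we get $w^0(I_\ell)=0$.

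Take $J=\{w^0>0\}$. The set $I=I_{\ell-1}\cup(J\cap V_\ell)$ is tight for $K_\infty$, so
\[
w^0(J\cap V_\ell)=w^0(I)=-\bar\sigma(I)\le0 .
\]
Hence $J$ is empty. Since $w^0(V)=0$, we conclude that $w^0=0$.
\end{proof}

If $\Kb\in\Y$, then $f$ is proper on the hyperplane of the flow by Lemma \ref{potential}. So $u(t)$ stays in a compact set, $-\dot\C=2\|Lw\|^2\gtrsim\C$, and $\phi$ decays exponentially. This is the known case (1), with the argument of \cite{Ge}.

\emph{From now until the end of Section \ref{sec5}, assume $\Kb\notin\Y$.} Then $K_\infty\notin\Y$, since otherwise the projection property would give $K_\infty=\Kb$. So $K_\infty$ has at least two blocks.

\subsection{The rate of convergence}
Blocks are now those of $K_\infty$. Let $P$ be the orthogonal projection onto the vectors that are constant on each block, and let $Q=\mathrm{Id}-P$. Put
\[
w_\infty=K_\infty-\Kb=Pw_\infty,\qquad \delta=K-K_\infty,\qquad \E=\C-\|w_\infty\|^2 .
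\]
Let $s$ be the sum of $B_{ij}$ over the edges joining different blocks. Let $\beta\le s$ be the sum over the edges on which $w_\infty$ is not constant. The function
\[
G=\beta+s^2
\]
is positive, and $|\dot G|\lesssim\phi G$ by Lemma \ref{tri}(a).

\begin{proposition}\label{rate}
We have $\E\asymp\phi\asymp G\asymp1/t$. Moreover,
\begin{gather*}
\|Q\delta\|=O(t^{-1}),\qquad\|\delta\|=O(t^{-1/2}),\\
\|Q\dot u\|=O(t^{-3/2}),\qquad \|P\ddot u\|=O(t^{-2}).
\end{gather*}
\end{proposition}
\begin{proof}
\emph{Step 1: cuts.} If $I$ is tight, then $B(I)\lesssim\sigma(I)=\delta(I)$. Hence $s\lesssim\|\delta\|\to0$. If $J$ is not a union of blocks, Lemma \ref{cluster} shows that $B(J)\gtrsim1$ along the flow. With Lemma \ref{flux} this gives, for all $x\in\R^N$,
\begin{equation}\label{PQ}
\|Qx\|\lesssim\|Lx\|,\qquad \|LPx\|\lesssim s\|x\|;
\end{equation}
the second bound is immediate from the definition of $s$.

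If $J$ is a union of blocks, then $B(J)\le s\to0$. So the constant $\lambda$ in \eqref{rep}, taken at $u^0=u(t)$, tends to $K_\infty(J)$. As $\Lambda$ is finite,
\begin{equation}\label{lambda}
\lambda=K_\infty(J)\quad\text{for large }t.
\end{equation}
Thus $|\delta(J)|\lesssim B(J)$ for every $J\subset V$. Since $\delta(V)=0$, we have $\langle x,\delta\rangle=\int\delta(\{x>y\})\,dy$, and therefore
\begin{equation}\label{dual}
|\langle x,\delta\rangle|\lesssim\sum_{ij\in E}B_{ij}|x_i-x_j|\qquad(x\in\R^N).
\end{equation}
Taking $x=w_\infty$, $x=P\delta$ and $x=w$ gives
\[
|\langle w_\infty,\delta\rangle|\lesssim\beta,\qquad\|P\delta\|\lesssim s,\qquad|\langle w,\delta\rangle|\lesssim\phi .
\]
Also $\beta\lesssim\phi$ by Lemma \ref{flux}, because $w\to w_\infty$. Hence
\[
s^2\lesssim\|\delta\|^2=\langle w,\delta\rangle-\langle w_\infty,\delta\rangle\lesssim\phi,
\]
and so $G\lesssim\phi$.

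\emph{Step 2: the reverse bound.} Put $q=\|Qw\|=\|Q\delta\|$. We have $q\lesssim\phi$ by \eqref{PQ}, and
\[
\|LPw\|\le\|Lw_\infty\|+\|LP\delta\|\lesssim G .
\]
Since $\dot w=-L^2w$, there are constants $c,C>0$ with
\[
\tfrac12\tfrac{d}{dt}q^2=-\phi^2+\langle LPw,Lw\rangle\le-\tfrac12\phi^2+CG^2\le-cq^2+CG^2 .
\]
As $\dot G/G\to0$, it follows that $\frac{d}{dt}(q/G)^2\le-c(q/G)^2+2C$ for large $t$. So $q\lesssim G$, and $\phi\le\|LQw\|+\|LPw\|\lesssim G$.

\emph{Step 3: the energy.} By the preceding bounds,
\begin{equation}\label{split}
\E=2\langle w_\infty,\delta\rangle+\|P\delta\|^2+\|Q\delta\|^2\lesssim G .
\end{equation}
Conversely, $|\dot G|\lesssim\phi G\lesssim\phi^2=-\dot\E/2$. Integrating over $[t,\infty)$ gives $G\lesssim\E$. Thus $\E\asymp G\asymp\phi$ and $-\dot\E\asymp\E^2$, whence $\E\asymp1/t$. The bounds on $Q\delta$ and $\delta$ follow from $q\lesssim G$ and $\|\delta\|^2\lesssim\phi$.

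\emph{Step 4: the velocity.} Put $\zeta=Q\dot u$. By \eqref{evol}, \eqref{Ldot} and \eqref{PQ},
\[
\tfrac12\tfrac{d}{dt}\|\zeta\|^2=-\|L\zeta\|^2-\langle L\zeta,LP\dot u\rangle-\langle\zeta,\dot Lw\rangle\le-c\|\zeta\|^2+C(s\phi+\phi^2)^2 .
\]
The last term is $O(t^{-3})$, so $\|\zeta\|=O(t^{-3/2})$. Finally,
\[
\|P\ddot u\|\lesssim\phi^2+s\|L\dot u\|\lesssim\phi^2+s(\|\zeta\|+s\phi)=O(t^{-2}).\qedhere
\]
\end{proof}

In particular $Qu$ converges, so the ratios of radii within each block converge. Every inner angle satisfies
\[
\dot\theta_i=b_{ij}(\dot u_j-\dot u_i)+b_{ik}(\dot u_k-\dot u_i)=O(\|Q\dot u\|+s\phi)=O(t^{-3/2}),
\]
and hence converges. Of Theorem \ref{main}, only the assertions about $v$ remain.

\section{Asymptotics of the Radii}\label{sec5}
Put $\tau=\ln t$, and let a prime denote $d/d\tau$. On $\R^N\times\R$ define
\[
h(u,\tau)=\tfrac12e^\tau\E(u).
\]
Let $z(\tau)=(u(t),\tau)$ and $H(\tau)=h(z(\tau))=t\E/2$. Along this curve,
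\begin{equation}\label{dh}
dh=-\langle u',du\rangle+H\,d\tau,\qquad H'=H-\|u'\|^2 .
\end{equation}
By Proposition \ref{rate}, $H\asymp1$ and $\|u'\|\asymp1$.

\subsection{The differential of the rescaled energy}
Let $\A$ be the finite set of linear forms $a(u,\tau)=\langle\alpha_a,u\rangle+\mu_a\tau$ whose coefficients all lie in $\frac12\mathbb{Z}\cap[-3,3]$. Call a covector field along $z(\tau)$ \emph{tame} if, for some $\epsilon>0$, it can be written as
\[
\sum_{a\in\A}c_a(\tau)\,a\qquad\text{with}\qquad|c_a(\tau)|\lesssim e^{-\epsilon|a(z(\tau))|}.
\]
Linear combinations of tame fields with bounded coefficients are tame.

\begin{lemma}\label{tame}
The differential $dh$ is tame.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $p$ be a nonzero polynomial among $R_{ij}$, $A^2$, $l_{ij}^2$. Write $p=\sum_n p_ne^{a_n(u)}$ with constants $p_n\neq0$ and linear forms $a_n$. At a given point, let $a_*$ be an $a_n$ of largest value. Then $p\asymp e^{a_*(u)}$. For $R_{ij}$ and $A^2$ this holds because the coefficients are positive, and for $l_{ij}^2$ because $\eta_{ij}>-1$. Moreover,
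\[
d\ln p=a_*+\sum_n\frac{p_ne^{a_n}}{p}\,(a_n-a_*),\qquad \Big|\frac{p_ne^{a_n}}p\Big|\lesssim e^{-|a_n(u)-a_*(u)|}.
\]
Now let $\mu\in\{\frac12,1\}$ and $\tilde b=e^{\mu\tau}b_{ij}\not\equiv0$. By \eqref{formula}, at each point $z$ there is $a_0\in\A$ with
\[
\tilde b\asymp e^{a_0(z)},\qquad d\ln\tilde b=a_0+\sum_{a\in\A}O(e^{-|a(z)|})\,a .
\]
Therefore, at points where $\tilde b\lesssim1$,
\begin{equation}\label{db}
d\tilde b=\sum_{a\in\A}O\big(\tilde b^{1/2}e^{-|a(z)|/2}\big)\,a .
\end{equation}

\emph{Step 2.} Let $J$ be a union of blocks with $B(J)=O(t^{-\mu})$. We claim that $d(e^{\mu\tau}\delta(J))$ is tame. By \eqref{rep} and \eqref{lambda}, near $z(\tau)$ the function $e^{\mu\tau}\delta(J)$ is a signed sum of integrals $\int_0^\infty\tilde b(z+ye)\,dy$. Here $e=(e^\nu,0)$ and $\tilde b(z(\tau)+ye)\lesssim e^{-y/2}$. Lemma \ref{tri}(a) allows us to differentiate under the integral sign. By \eqref{db}, the coefficient of $a$ is at most a constant times
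\[
\int_0^\infty e^{-y/4}e^{-|a(z+ye)|/2}\,dy\le e^{-\epsilon|a(z)|}\int_0^\infty e^{-y/4+3\epsilon y}\,dy
\]
for $0<\epsilon<1/12$. This proves the claim.

\emph{Step 3.} By \eqref{split},
\[
2h=2e^\tau\langle w_\infty,\delta\rangle+\sum_{\text{blocks }J}\frac{(e^{\tau/2}\delta(J))^2}{|J|}+e^\tau\|Q\delta\|^2 .
\]
The first term is a fixed linear combination of the functions $e^\tau\delta(J)$, where $J$ runs over the superlevel sets of $w_\infty$. These sets have $B(J)\le\beta=O(t^{-1})$, so Step 2 applies with $\mu=1$. For a block $J$ we have $B(J)\le s=O(t^{-1/2})$, and $e^{\tau/2}\delta(J)$ is bounded. So Step 2 with $\mu=\frac12$ handles the second term.

The differential of the third term is
\[
e^\tau\|Q\delta\|^2d\tau+2\langle e^\tau Q\delta,dK\rangle .
\]
The coefficient of $d\tau$ is $O(e^{-\tau})$, and $e^\tau Q\delta$ is bounded. Finally, $dK_i=\sum_jB_{ij}(du_i-du_j)$ is tame by Lemma \ref{tri}(d).
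\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Write $dh=\sum c_aa$ as in Lemma \ref{tame}, and put $\rho=u/\tau$. This is bounded, and $\rho'=(u'-\rho)/\tau$.

\emph{Step 1: $\rho$ converges.} Evaluate $dh$ on the vector $z(\tau)$. Each $c_a\,a(z)$ is bounded, so $\tau H-\langle u',u\rangle=O(1)$. That is, $H=\langle u',\rho\rangle+O(1/\tau)$. With \eqref{dh} this gives
\[
\Big(\frac{\|\rho\|^2}2+\frac H\tau\Big)'=\frac{\langle\rho,u'\rangle-\|\rho\|^2+H-\|u'\|^2}{\tau}-\frac{H}{\tau^2}=-\frac{\|u'-\rho\|^2}{\tau}+O(\tau^{-2}).
\]
Hence $\int^\infty\|u'-\rho\|^2\,d\tau/\tau<\infty$.

Let $v=\lim\rho(\tilde\tau_n)$, with $\tilde\tau_n\to\infty$, be a limit point of $\rho$. By the Cauchy--Schwarz inequality, the variation of $\rho$ on $[\tilde\tau_n,2\tilde\tau_n]$ tends to $0$. The minimum of $\|u'-\rho\|$ on this interval also tends to $0$. So there are $\tau_n\to\infty$ with $\rho(\tau_n)\to v$ and $u'(\tau_n)\to v$.

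Pass to a subsequence along which each $|a(z(\tau_n))|$ is either bounded or tends to infinity. Let $\A_0$ be the set of forms for which it is bounded. Then $a(v,1)=0$ for $a\in\A_0$, and $c_a(\tau_n)\to0$ for $a\notin\A_0$. Since $u'=-\sum c_a\alpha_a$, we obtain
\[
v=\sum_{a\in\A_0}k_a\alpha_a
\]
for some constants $k_a$. So $v$ is the point nearest to the origin in the rational affine subspace $\{x:a(x,1)=0\text{ for all }a\in\A_0\}$. Such points form a finite subset of $\mathbb{Q}^N$ that depends only on $N$. The limit set of $\rho$ is connected, hence $\rho\to v$. We also record that
\begin{equation}\label{bounded}
\langle v,u-\tau v\rangle=\sum_{a\in\A_0}k_a\,a(z)\quad\text{is bounded along }\tau_n .
\end{equation}

\emph{Step 2: $u'$ converges.} Evaluate $dh$ on $(v,1)$. If $a(v,1)\ne0$, then $|a(z)|\gtrsim\tau$, so $c_a$ decays exponentially. Thus, for some $c>0$,
\begin{equation}\label{Hv}
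H=\langle u',v\rangle+O(e^{-c\tau}).
\end{equation}
With \eqref{dh} we get
\[
\big(H+\langle v,u-\tau v\rangle\big)'=-\|u'-v\|^2+O(e^{-c\tau}).
\]
Integrating up to $\tau_n$ and using \eqref{bounded} gives $\int^\infty\|u'-v\|^2d\tau<\infty$.

By Proposition \ref{rate}, $Qu'=O(e^{-\tau/2})$, and $(Pu')'=Pu'+t^2P\ddot u$ is bounded. So $\|Pu'-v\|^2$ is integrable and uniformly continuous, and $t\dot u=u'\to v$. Since $\|u'\|\asymp1$, we have $v\neq0$. Finally \eqref{Hv} gives $t\E/2=H\to\|v\|^2$. This proves \eqref{asymp} and completes the proof. \qed

\section{Solutions That Do Not Minimize the Energy}
We now prove Theorem \ref{example}. We attach a long thin tube to a surface, so that the circles of the tube are forced to shrink. They shrink so fast that a large circle at the tip is left behind. Throughout, $\Phi\equiv0$, so that
\[
\kappa(I)=2\pi|I|-\pi\,\#\{\text{faces meeting }I\}.
\]

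\subsection{The triangulation}
The orientable surface of genus $6$ has a triangulation $T_0$ whose edges form the complete graph on $12$ vertices \cite{Ri}. It has $66$ edges and $44$ faces. Subdivide each face regularly into $d^2$ triangles. The resulting vertex set $W$ has $m=22d^2-10$ elements, all of degree at least $6$. Remove one face, and call the remaining $2m+19$ faces \emph{old}. Let $F_0(J)$ be the number of old faces meeting $J\subset W$.

\begin{lemma}\label{stable}
If $d$ is large, then $F_0(J)>(2+19/m)|J|$ whenever $\emptyset\ne J\subsetneq W$.
\end{lemma}
\begin{proof}
Let $e(J)$ be the number of edges leaving $J$. Before the removal, exactly $e(J)$ faces meet both $J$ and its complement. Counting the corners of the faces that meet $J$ gives
\begin{equation}\label{corners}
3(F_0(J)+1)\ge\sum_{i\in J}\deg i+e(J)\ge6|J|+e(J).
\end{equation}
This proves the lemma if $e(J)\ge60$.

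Suppose $e(J)<60$. Two adjacent faces of $T_0$ carry a $(d+1)\times(d+1)$ square grid. Fewer than $60$ of its rows and columns contain an edge leaving $J$. The other rows and columns all lie on one side of the cut, because rows meet columns. So at most $60^2$ vertices of the grid lie on the other side. For large $d$, two grids sharing a face of $T_0$ have the same majority side. Hence $J$ or $W\setminus J$ has at most $M=66\cdot60^2$ elements.

For large $d$, a nonempty set $S$ of at most $M$ vertices spans a planar graph, since each component lies in a disc. It therefore spans at most $3|S|-3$ edges and at most $2|S|$ faces. If $|J|\le M$, this gives $e(J)\ge6$, so $F_0(J)\ge2|J|+1$ by \eqref{corners}. That suffices once $m>19M$. If $|W\setminus J|\le M$, then $F_0(J)\ge2m+19-2|W\setminus J|=2|J|+19$.
\end{proof}

Fix such a $d$ and put $n=2d^2$, so that
\begin{equation}\label{sizes}
3n<m<19n .
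\end{equation}
Let $U_0\subset W$ be the vertex set of the removed face, and take new triples of vertices $U_1,\dots,U_n$. For $0\le j<n$, join the $3$-cycles $U_j$ and $U_{j+1}$ by a band of six triangles, as in an octahedron. Close the tube by three triangles joining $U_n$ to a new vertex $o$. This defines $T$. Put $U=U_1\cup\dots\cup U_n$.

For $0<\xi\le3$ define
\[
K^\xi=-\frac{19\pi}{m}\ \text{ on }W,\qquad K^\xi=-\frac{\xi\pi}{3n}\ \text{ on }U,\qquad K^\xi_o=(\xi-1)\pi .
\]
Distribute the angle $\pi$ of each new face among its vertices as follows. A face of the band between $U_j$ and $U_{j+1}$ gives $\xi\pi j/(6n)$ to $U_j$ and the rest to $U_{j+1}$. A face at $o$ gives $\xi\pi/3$ to $U_n$ and the rest to $o$. Within a face, vertices of the same layer share equally. Then each $i\in U\cup\{o\}$ receives $2\pi-K^\xi_i$ in total, and $W$ receives nothing. Consequently $K^\xi(I)-\kappa(I)$ equals
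\[
\pi\Big(F_0(I\cap W)-\big(2+\tfrac{19}m\big)|I\cap W|\Big)+\sum_{\text{new faces meeting }I}(\text{shares of vertices outside }I).
\]
By Lemma \ref{stable}, $K^\xi\in\overline\Y$. All shares of vertices of $U$ are positive, so a tight set splits neither $W$ nor $U$. For $K^3$, the sets $U\cup\{o\}$ and $U\cup W$ are tight.

We have
\[
\inf\C\le\|K^1-K_{av}\|^2\le\|K^1\|^2=O(d^{-2}),\qquad \|K^3-K_{av}\|^2>4\pi^2 .
\]
By Theorem \ref{main}, the possible limit curvatures form a finite subset of $\overline\Y$. The function $\|x-K_{av}\|^2$ has a unique minimizer on $\overline\Y$. Hence every solution whose initial energy is close enough to $\inf\C$ has $\C\to\inf\C$. This proves part (1) of Theorem \ref{example}. For part (2) it suffices to find an open set of solutions with $K_\infty=K^3$.

\subsection{A trapping region}
Put $\delta=K-K^3$. Choose $\epsilon>0$ so small that the following hold.
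\begin{itemize}
\item No possible limit curvature other than $K^3$ lies within $\epsilon$ of $K^3$.
\item The oscillations of $u$ on $W$ and on $U$ are bounded on $\{\|\delta\|\le\epsilon\}$. This is possible by Lemma \ref{cluster}, since tight sets of $K^3$ split neither set.
\item On $\{\|\delta\|\le\epsilon\}$ we have $K_o>K_j>K_i$ for all $j\in U$, $i\in W$, with differences bounded below. This is possible by \eqref{sizes}.
\end{itemize}
Let $\bar u_W$ and $\bar u_U$ be the averages of $u$ over $W$ and $U$. Put
\[
x=\bar u_W-\bar u_U,\qquad y=u_o-\bar u_U .
\]
For $x_0,y_0>0$ let
\[
\Omega=\{u:\ \|\delta\|<\epsilon,\ x>x_0,\ y-x/2>y_0\}.
\]
The constants below do not depend on $x_0$ or $y_0$.

For tangent circles, \eqref{formula} reads $b_{ij}=\varrho/(r_i+r_j)$, where
\[
\varrho=\Big(\frac{r_ir_jr_k}{r_i+r_j+r_k}\Big)^{1/2}
\]
is the inradius of the face. Hence $B(W)\asymp e^{-x/2}$ and $B(\{o\})\asymp e^{-y}$ on $\overline\Omega$. The flow is $\dot u_i=\sum_jB_{ij}(K_j-K_i)$. So on $\overline\Omega$,
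\[
m\,\dot{\bar u}_W=\psi_1,\qquad\dot u_o=-\psi_2,\qquad3n\,\dot{\bar u}_U=\psi_2-\psi_1,
\]
where $\psi_1\asymp e^{-x/2}$ and $\psi_2\asymp e^{-y}$ are positive. It follows that
\[
\dot x=\Big(\frac1{3n}+\frac1m\Big)\psi_1+O(\psi_2),\qquad
\frac{d}{dt}\Big(y-\frac x2\Big)=\frac12\Big(\frac1{3n}-\frac1m\Big)\psi_1+O(\psi_2).
\]
We have $3n<m$ and $\psi_2/\psi_1\lesssim e^{-y_0}$. So for large $y_0$, both $x$ and $y-x/2$ increase while the solution is in $\overline\Omega$.

Next, $\langle K^3-K_{av},\delta\rangle$ is a linear combination of $\delta(U\cup\{o\})=\sigma(U\cup\{o\})$ and $\delta(U\cup W)=\sigma(U\cup W)$. By Lemma \ref{cut}(b), both are $O(e^{-x/2})$ on $\overline\Omega$. Hence
\[
\C=\|K^3-K_{av}\|^2+\|\delta\|^2+O(e^{-x_0/2})\quad\text{on }\overline\Omega .
\]
Since $\C$ decreases, for large $x_0$ a solution starting in the open set $\Omega_0=\Omega\cap\{\|\delta\|<\epsilon/2\}$ never leaves $\Omega$. By the choice of $\epsilon$, its limit curvature is $K^3$.

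It remains to check that $\Omega_0\neq\emptyset$. As $K^3\in\overline\Y$, there is a sequence of metrics with $\delta\to0$. Along it $\sigma(U\cup\{o\})\to0$. Consider a face with two vertices in $U$ and one vertex $i\in W$. By \eqref{slack}, its angle $\theta_i=2\arctan(\varrho/r_i)$ tends to $0$. This forces $x\to+\infty$.

Now increase $u_o$ until $y-x/2>y_0$. This leaves $x$ unchanged. The angles at $o$ decrease, and the other angles of the same faces increase by the same total amount. So $K$ moves by at most twice the cone angle at $o$, which tends to $0$ along the sequence. We thus obtain points of $\Omega_0$, and Theorem \ref{example} is proved. \qed

\begin{remark}
The same argument works for $d=n=1$, which gives a triangulation with $16$ vertices. Indeed \eqref{sizes} holds, and the first inequality in \eqref{corners} gives $F_0(J)\ge|J|(23-|J|)/3-1>43|J|/12$ for $1\le|J|\le11$. An open set of solutions then has $\C\to145\pi^2/12$, whereas $\inf\C\le\|K^{3/4}-K_{av}\|^2=16\pi^2/3$.
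\end{remark}

\appendix
\section{Proof of \eqref{formula} and Lemma \ref{tri}}\label{appA}
Put
\[
p=\tfrac12(l_{ij}^2+l_{ik}^2-l_{jk}^2)=r_i^2+\eta_{ij}r_ir_j+\eta_{ik}r_ir_k-\eta_{jk}r_jr_k .
\]
Expanding gives $l_{ij}^2l_{ik}^2-p^2=R_{ij}+R_{jk}+R_{ik}$. Observe that
\begin{equation}\label{one}
\text{at least one of }\ 1-\eta_{ij}^2,\quad 1-\eta_{ik}^2,\quad \gamma_i\ \text{ is positive},
\end{equation}
because $\eta_{ij}=\eta_{ik}=1$ implies $\gamma_i=1+\eta_{jk}>0$. So $|p|<l_{ij}l_{ik}$, which is the strict triangle inequality, and $A^2=l_{ij}^2l_{ik}^2-p^2$. Differentiating $\cot\theta_i=p/A$ gives
\[
A\,l_{ij}^2\,\frac{\partial\theta_i}{\partial u_j}=\frac p2\,\frac{\partial l_{ij}^2}{\partial u_j}-l_{ij}^2\,\frac{\partial p}{\partial u_j}=R_{ij}.
\]
This proves \eqref{formula}.

(a) The polynomials $R_{ij}$ and $A^2$ have nonnegative coefficients, and $l_{ij}\asymp\max(r_i,r_j)$. So their logarithms, when defined, have bounded derivatives in $u$. The positivity of $g_i$ follows from \eqref{one}.

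(b) We have $\cos\theta_i=p/(l_{ij}l_{ik})$. This tends to $-\eta_{jk}$ as $r_i\to0$, and to $1$ as $r_i\to\infty$. Now integrate $\partial\theta_i/\partial u_i=-g_i$.

(c) Let $r_i\le r_j\le r_k$. Then
\[
g_i\asymp\frac1A\Big(\frac{R_{ij}}{r_j^2}+\frac{R_{ik}}{r_k^2}\Big),\quad
g_j\asymp\frac1A\Big(\frac{R_{ij}}{r_j^2}+\frac{R_{jk}}{r_k^2}\Big),\quad
g_k\asymp\frac{R_{ik}+R_{jk}}{A\,r_k^2}.
\]
Multiply $r_i$ by $\lambda=e^{-y}\le1$. Then $R_{ij}$ and $R_{ik}$ are multiplied by at most $\lambda$.

Suppose first that $\eta_{jk}<1$ or $\gamma_k>0$. Then $A^2$ contains $r_j^2r_k^2$ or $r_ir_jr_k^2$ with a positive coefficient. Either monomial dominates the terms of $A^2$ that are quadratic in $r_i$, since those are $O(r_i^2r_k^2)$. So $A^2$ is multiplied by at least a constant times $\lambda$, and $g_i$ by $O(\lambda^{1/2})$.

Otherwise $\eta_{jk}=1$ and $\gamma_j=\gamma_k=0$. Then $R_{ij}$, $R_{ik}$ and $A^2$ are homogeneous of degree $2$ in $r_i$, and $g_i$ is multiplied by $O(\lambda)$. This proves the first inequality.

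For the second, note that the $\gamma$-terms of $R_{ij}$ also occur in $R_{ik}+R_{jk}$. By \eqref{one} at the vertex $k$, the sum $R_{ik}+R_{jk}$ contains one of $r_i^2r_k^2$, $r_j^2r_k^2$, $r_ir_jr_k^2$. Each of these is at least $r_i^2r_j^2$. So $R_{ij}\lesssim R_{ik}+R_{jk}$, and $g_k\asymp A/r_k^2$. Multiplying $r_k$ by $e^y$ multiplies $A$ by at most $e^y$, which gives the claim.

For the third it suffices to show $b_{ik}\lesssim g_j$. We have $R_{ik}/r_k^2=\gamma_kr_ir_j+O(r_i^2)$. The term $\gamma_kr_ir_j$ occurs in $R_{jk}/r_k^2$. Also
\[
\frac{R_{ij}}{r_j^2}+\frac{R_{jk}}{r_k^2}\ge(1-\eta_{ij}^2)r_i^2+(1-\eta_{jk}^2)r_j^2+\gamma_jr_ir_k\gtrsim r_i^2
\]
by \eqref{one} at the vertex $j$.

(d) By (a) and (b), $g_i\lesssim\theta_i\le\pi$ at every vertex. Let $u_i\le u_j\le u_k$. Apply (c) at the point where $u_i$ is raised to $u_j$, and at the point where $u_k$ is lowered to $u_j$. This gives
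\[
g_i\lesssim e^{-(u_j-u_i)/2},\qquad g_k\lesssim e^{-(u_k-u_j)}.
\]
Now use $b_{ij}\le g_i$, $b_{jk}\le g_k$ and $b_{ik}\le\min(g_i,g_k)$. \qed

\section{Growth of the Combinatorial Ricci Potential}\label{appB}
Since $L$ is symmetric, the Ricci potential of \cite{CL},
\[
f(u)=\int_0^1\langle K(\lambda u)-\Kb,u\rangle\,d\lambda,
\]
has gradient $K-\Kb$. Recall that $\bar\sigma(I)=\Kb(I)-\kappa(I)$.

\begin{lemma}\label{potential}
Given $u$, number the vertices so that $u_1\le\dots\le u_N$. Put $S_\ell=\{1,\dots,\ell\}$ and $d_\ell=u_{\ell+1}-u_\ell$. Then
\[
f(u)=\sum_{\ell=1}^{N-1}d_\ell\,\bar\sigma(S_\ell)+O(1).
\]
\end{lemma}
\begin{proof}
We have $u=u_N\one_V-\sum_\ell d_\ell\one_{S_\ell}$. Therefore
\[
\langle K(\lambda u)-\Kb,u\rangle=\sum_\ell d_\ell\big(\bar\sigma(S_\ell)-\sigma(S_\ell)(\lambda u)\big).
\]
By Lemmas \ref{cut} and \ref{tri}(d), $0<\sigma(S_\ell)(\lambda u)\lesssim e^{-\lambda d_\ell/3}$. Integrate in $\lambda$.
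\end{proof}

If $\Kb\in\Y$, the lemma shows that $f$ is proper on each hyperplane $u(V)=\mathrm{const}$. Its minimum point there has curvature $\Kb$. Conversely, every curvature lies in $\Y$ by Lemma \ref{cut}(a). So $\Y$ is exactly the set of curvatures.

\end{document}
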